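# Two-dimensional gauge theories with Dirac fields: uniqueness of the basic canonical brackets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the BRST charge of two-dimensional (2D) quantum electrodynamics (QED) on a circle forces the canonical anticommutators of each chiral component of the Dirac field. No form is assumed for these brackets. They may be operator-valued and nonlocal, and Fermi statistics is derived. The inputs are normal ordering, a positive norm for the matter field, and its decoupling from the ghost and electric fields at equal times. When the co-BRST charge is used as well, the decoupling of the electric field follows, together with all brackets of the field strength, the gauge-fixing field and the ghosts. We identify the brackets that the symmetries leave undetermined. For a non-Abelian theory with a Dirac field in an irreducible representation, the canonical anticommutators are forced if and only if the representation is not real.

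## 1 Introduction

In canonical quantization one postulates the brackets between fields and momenta, and then checks that the Noether charges generate the symmetries. Wigner [1] asked whether this logic can be reversed, and found that the Heisenberg equation of an oscillator admits non-canonical brackets. In field theory the same freedom leads to Green's parastatistics [2]. Uniqueness can be restored by restricting the brackets in advance. Arnowitt and Deser [3], for example, consider local theories whose equal-time commutators commute with translations.

Kumar, Gupta and Malik [4] proposed to obtain the brackets from internal symmetries. Their model is 2D QED, whose BRST and co-BRST symmetries realize the de Rham operators of Hodge theory [5]. They assume that $\psi$ anticommutes with itself and is decoupled from the photon and ghost operators. They then insert free mode expansions and choose c-number anticommutators for which the two sides of the generator relation agree. They conjecture that this procedure can replace canonical quantization in models of Hodge theory.

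Similar derivations exist for the free 2D theory [6], the Abelian 2-form theory [7] and the rigid rotor [8]. In [6], uniqueness is asserted after testing one family of deformations. More recent work [9] starts from the canonical brackets and verifies the generator relations. These calculations show that the canonical brackets are a solution, but do not exclude other solutions.

We address uniqueness for three reasons. First, a symmetry can replace the canonical postulate only if it leaves no alternative. Second, the natural alternatives have operator-valued brackets, which a c-number ansatz cannot detect. Third, one would like to know what the co-BRST symmetry adds to the BRST symmetry.

Our method reverses the standard computation of the Schwinger term [10,11]. For a normal-ordered current, this term is a finite sum of the unknown anticommutators. If the current generates gauge transformations, the Jacobi identity makes that sum central. Unlike constructions of spinor fields from currents [12], we do not postulate a current algebra. The use of antiparticles to exclude deformed statistics is an idea of Govorkov [13], and our formulation of locality is taken from vertex algebra theory [14].

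Sec. 2 states the assumptions. Sec. 3 derives the Dirac brackets from one charge, and Sec. 4 derives the gauge and ghost brackets from two. Sec. 5 treats non-Abelian theories. Sec. 6 compares the outcome with canonical quantization, and Sec. 7 concludes. Appendix A contains one estimate.

## 2 Preliminaries: Lagrangian formalism and generators

Space is a circle of length $2\pi$. The Dirac field is antiperiodic and the other fields are periodic. With $E=\partial_0A_1-\partial_1A_0$, $B=\partial\cdot A$ and $e\neq0$, the Lagrangian density is

$$
\mathcal L=\tfrac12E^2-\tfrac12B^2+i\bar\psi\gamma^\mu(\partial_\mu+ieA_\mu)\psi-i\,\partial_\mu\bar C\,\partial^\mu C .
$$

We work at a fixed time with the variables $A_0,A_1,E,B,\psi,\psi^\dagger,C,\dot C,\bar C,\dot{\bar C}$. Put

$$
\rho={:}\psi^\dagger\psi{:},\qquad j={:}\psi^\dagger\gamma_5\psi{:},\qquad G=e\rho-\partial_xE,\qquad \tilde G=ej+\partial_xB .
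$$

The BRST and co-BRST charges are

$$
Q_b=\int dx\,(CG-\dot CB),\qquad Q_d=\int dx\,(\bar C\tilde G+\dot{\bar C}E). \tag{1}
$$

The non-zero variations are

$$
\begin{aligned}
&s_bA_0=\dot C,\quad s_bA_1=\partial_xC,\quad s_b\psi=-ieC\psi,\quad s_b\psi^\dagger=ieC\psi^\dagger,\\
&s_b\bar C=-iB,\quad s_b\dot{\bar C}=-iG,\\
&s_dA_0=\partial_x\bar C,\quad s_dA_1=\dot{\bar C},\quad s_d\psi=-ie\bar C\gamma_5\psi,\quad s_d\psi^\dagger=ie\bar C\psi^\dagger\gamma_5,\\
&s_dC=-iE,\quad s_d\dot C=i\tilde G .
\end{aligned}\tag{2}
$$

The generator relation is

$$
s_b\Phi=i[Q_b,\Phi\},\qquad s_d\Phi=i[Q_d,\Phi\}, \tag{3}
$$

with an anticommutator for ghost and Dirac fields and a commutator otherwise. The opposite sign for odd fields in [4] accounts for the minus sign in its Dirac anticommutators. Since we use (3) at one time only, the effect of the axial anomaly on the conservation of $Q_d$ plays no role.

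**Dirac field.** Let $\psi^\alpha$, $\alpha=\pm$, be the component with $\gamma_5=\alpha$. We allow $N$ internal components, with $N=1$ in QED. Write

$$
\psi^\alpha(x)=\frac1{\sqrt{2\pi}}\sum_{s\in\mathbb Z+1/2}\psi^\alpha_s e^{isx},\qquad \psi^{\alpha*}_r=(\psi^\alpha_{-r})^\dagger .
$$

The modes $\psi^\alpha_s$ and $\psi^{\alpha*}_s$ are called annihilators if $\alpha s>0$ and creators otherwise. We assume the following.

- **(D1)** The modes and their adjoints act on a complex vector space $\mathcal D\neq0$ with a positive definite scalar product. Each vector is killed by all but finitely many annihilators.
- **(D2)** For each $\alpha$, no non-zero vector is killed by all the $\psi^\alpha_s$ and $\psi^{\alpha*}_s$.

The first condition gives meaning to normal-ordered products. The second excludes sectors in which a field vanishes identically.

To leave the statistics open, we fix arbitrary complex numbers $q_\pm$ and define

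$$
{:}\psi^{\alpha*}_{i,r}\psi^\alpha_{j,s}{:}=
\begin{cases}
q_\alpha\,\psi^\alpha_{j,s}\psi^{\alpha*}_{i,r}, & \alpha r>0>\alpha s,\\
\psi^{\alpha*}_{i,r}\psi^\alpha_{j,s}, & \text{otherwise.}
\end{cases}
$$

The usual fermionic and bosonic prescriptions are $q_\alpha=-1$ and $q_\alpha=+1$. For hermitian matrices $T_\pm$, the current modes are

$$
J^\alpha_m=\sum_{r+s=m}\sum_{i,j}(T_\alpha)_{ij}\,{:}\psi^{\alpha*}_{i,r}\psi^\alpha_{j,s}{:},\qquad J_m=J^+_m+J^-_m .
$$

By (D1), these sums are finite on each vector.

**Ghost fields.** We make the decoupling assumed in [4] precise as follows.

- **(G1)** The state space is $\mathcal F\otimes\mathcal D$. The ghosts act on $\mathcal F$, and $A_\mu,E,B$ act on $\mathcal D$. The Dirac field is $\sigma\otimes\psi$, where $\sigma^2=1$ and $\sigma$ anticommutes with the ghosts.
- **(G2)** The ghost modes and $\sigma$ have adjoints for a non-degenerate hermitian form on $\mathcal F$. Between two given vectors, only finitely many ghost modes have a non-zero matrix element. No non-trivial linear combination, finite or infinite, of the modes of $C,\dot C$ has all matrix elements zero. The same holds for $\bar C,\dot{\bar C}$.

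Between ghost vectors, (1) and (3) are then finite sums of operators on $\mathcal D$, and this is how we read them. No hermiticity is required of $A_\mu,E,B$. The usual Fock representation satisfies all these assumptions and (3). No bracket is assumed within either tensor factor.

## 3 (Anti-)BRST symmetries: brackets of the Dirac field

Suppose that $E$ commutes with the Dirac field. Comparing the coefficients of the modes of $C$ in the BRST relations for $\psi$ and $\psi^\dagger$ gives

$$
[J_m,\psi^\alpha_s]=-T_\alpha\psi^\alpha_{s+m},\qquad [J_m,\psi^{\alpha*}_r]=\psi^{\alpha*}_{r+m}T_\alpha, \tag{4}
$$

with $T_\pm=1$. The anti-BRST charge gives the same equations. If $B$ commutes with the Dirac field, the (anti-)co-BRST charges give (4) with $T_\pm=\pm1$.

In this section we use only (D1), (D2) and (4). These are invariant under the *mirror* operation, which exchanges the chiralities and reverses the sign of every mode index.

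### 3.1 Notation and a lemma

We call an operator *central* if it commutes with all Dirac modes. It then commutes with all $J^\alpha_m$. For a matrix $M$, define

$$
X^\alpha_{rs}(M)=\sum_{i,j}M_{ij}\big(\psi^{\alpha*}_{i,r}\psi^\alpha_{j,s}-q_\alpha\psi^\alpha_{j,s}\psi^{\alpha*}_{i,r}\big).
$$

Equation (4) implies

$$
[J_m,X^\alpha_{rs}(M)]=X^\alpha_{r+m,s}(T_\alpha M)-X^\alpha_{r,s+m}(MT_\alpha). \tag{5}
$$

Put $(\Delta F)_{rs}=F_{r+1,s}-F_{r,s+1}$. A family $F_{rs}$ is *local* if $\Delta^nF=0$ for some $n$. This says that $F(x,y)$ is supported at $x=y$ and has finite order. It implies that $F_{rs}$ is a polynomial in $r$ on each line $r+s=l$.

A family $F_m$ has *type $+$* if, for each $v$, we have $F_mv=F_{-m}^\dagger v=0$ for $m\gg0$. It has *type $-$* if $F_{-m}$ has type $+$, and it is *soft* if it has both types. Each type is preserved by index shifts, by linear combinations, and by multiplication on either side by a fixed operator having an adjoint.

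The families $\psi^\alpha_m$, $\psi^{\alpha*}_m$ and $J^\alpha_m$ have type $\alpha$. To see this for $J^+_m$, note that for $m>0$ every term has an annihilator on the right. Only finitely many annihilators act non-trivially on $v$, and the left factor kills the resulting vectors when $m$ is large. The adjoint of $J^+_{-m}$ is the same expression with $\bar q_+$ in place of $q_+$.

For any operator $O$,

$$
Fv=F^\dagger u=0\quad\Longrightarrow\quad\langle u,[O,F]v\rangle=0. \tag{6}
$$

**Lemma.** *Let $F_{rs}$ be soft in $r$ for each $s$, and suppose that*

$$
[J_m,F_{rs}]=aF_{r+m,s}+bF_{r,s+m},\qquad a\ne0 .
$$

*Then $F_{rs}$ depends only on $r+s$, and it vanishes unless $a+b=0$.*

*Proof.* Put $f(r)=\langle u,F_{r,l-r}v\rangle$. Applying (6) to $[J_m,F_{r-m,l-r}]$ gives $af(r)+bf(r-m)=0$ for $m\gg0$. If $b=0$, then $f=0$. Otherwise $f$ takes a constant value $f_\infty$ at large negative arguments, and $af(r)=-bf_\infty$ for every $r$. Hence $f$ is constant and $(a+b)f=0$. ∎

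In particular, a soft family with $[J_m,F_r]=aF_{r+m}$ and $a\neq0$ vanishes.

### 3.2 The Schwinger term

We show that, for any $N$, $T_\pm$ and $q_\pm$,

$$
X^\alpha_{rs}(T_\alpha^2)\ \text{ is local and central.} \tag{7}
$$

**Step 1: a central combination.** Let $m>0$, $l=m+n$ and $n^+=\max(n,0)$. In $J^+_n$, the reordered terms are those with $r>n^+$. By (4), the commutator $[J_m,J_n^+]$ is the difference of two sums over the line $r+s=l$. The first is reordered for $r>n^++m$ and the second for $r>n^+$. They cancel outside this interval.

In $J^-_n$, the reordered terms are those with $s>n^+$, and the same argument applies. We obtain

$$
\begin{aligned}
[J_m,J^+_n]&=\sum_{n^+<r<n^++m}X^+_{r,l-r}(T_+^2),\\
[J_m,J^-_n]&=-\sum_{n^+<r<n^++m}X^-_{l-r,r}(T_-^2).
\end{aligned}\tag{8}
$$

By (4) and the Jacobi identity, $[J_m,J_n]$ is central. Now fix $l$ and let $m=1,2,\dots$. The range of summation in (8) gains one element at each step and exhausts all $r>0$. Taking differences, we find that

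$$
X^+_{rs}(T_+^2)-X^-_{sr}(T_-^2)\ \text{ is central for } r>0 \text{ and all } s. \tag{9}
$$

**Step 2: locality.** Define $S^{(k)}_{rs}=X^+_{rs}(T_+^k)-X^-_{sr}\big((-T_-)^k\big)$. By (5),

$$
[J_m,S^{(k)}_{rs}]=S^{(k+1)}_{r+m,s}-S^{(k+1)}_{r,s+m}.
$$

For $k=2$ and $r=1/2$, the left side vanishes for all $m,s$, by (9). Hence $\Delta S^{(3)}=0$. Since $\Delta S^{(k+1)}=[J_1,S^{(k)}]$, every $S^{(k)}$ with $k\ge3$ is local.

Let $t\neq0$, and let $P,P'$ be the spectral projectors of $T_+$ and $-T_-$ for the value $t$. Both are obtained by evaluating a single polynomial divisible by $x^3$. Thus $X^+_{rs}(P)-X^-_{sr}(P')$ is local.

For large $n$, the family $F=\Delta^nX^+(P)$ therefore has both types in $r$. By (5), it satisfies the Lemma with $a=-b=t$, so $\Delta F=0$. Consequently $X^+(P)$ and $X^-(P')$ are separately local. Summing over $t$ with weight $t^2$ proves the locality in (7). By polynomiality, (9) now holds for all $r$.

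**Step 3: separation of the chiralities.** Let $\chi$ be a component of $\psi^+$ or $\psi^{+*}$ in an eigenbasis of $T_+$, so that $[J_n,\chi_s]=\tau\chi_{s+n}$. The two expressions

$$
W_{ms}:=[J^-_m,\chi_s]=\tau\chi_{s+m}-[J^+_m,\chi_s] \tag{10}
$$

show that $W_{ms}$ is soft in $m$. The Jacobi identity gives

$$
\big[[J_n,J^-_{l-n}],\chi_s\big]=[J_n,W_{l-n,s}]-\tau W_{l-n,s+n}.
$$

Take a matrix element between $u$ and $v$, with $n\gg0$. The first term on the right vanishes by (6). The second vanishes because both $J^-_{l-n}$ and $\chi_{s+n}$ kill $v$.

Using (8) and taking differences in $n$, we obtain

$$
\langle u,[X^-_{l-r,r}(T_-^2),\chi_s]v\rangle=0\qquad(r\gg0).
$$

This expression is a polynomial in $r$, so it vanishes identically. Thus $X^-(T_-^2)$ commutes with the $+$ fields. By the mirror argument, $X^+(T_+^2)$ commutes with the $-$ fields. Together with (9), this proves (7).

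### 3.3 Statistics

Now let $N=1$ and $T_\pm\neq0$. We treat $\alpha=+$ and drop this label on the fields. By (5) and (7), $X_{rs}(1)=Y_{r+s}$ with all $Y_l$ central. For $a=\psi_s$ and every $s$,

$$
a^\dagger a-q\,aa^\dagger=Y_0 .
$$

Given $v$, we have $a^\dagger v=0$ for $s\ll0$. Hence $\langle v,Y_0v\rangle=\|av\|^2\ge0$ for such $s$.

If $Y_0=0$, it follows that $\psi_sv=0$ for $s\ll0$. Applying (6) to $T_+\psi_s=-[J_m,\psi_{s-m}]$ with $m\gg0$ would then give $\psi_s=0$, contrary to (D2). We can therefore choose $v$ with $\langle v,Y_0v\rangle>0$.

For $s\gg0$ we have $av=0$, so $\langle v,Y_0v\rangle=-q\|a^\dagger v\|^2$. Thus $p=-q$ is real and positive.

Next we use $a^\dagger av=Y_0v$ for $s\ll0$, and $p\,aa^\dagger v=Y_0v$ for $s\gg0$. Since $Y_0$ is central, these give

$$
\|a^2v\|^2=(1-p)\|Y_0v\|^2\quad(s\ll0),\qquad
\|a^{\dagger2}v\|^2=\frac{p-1}{p^3}\|Y_0v\|^2\quad(s\gg0).
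$$

Both norms are non-negative, so $p=1$. Therefore $q=-1$ and $\{\psi^*_r,\psi_s\}=Y_{r+s}$.

Consider $K_{rs}=\{\psi_r,\psi_s\}$. Since the $Y_l$ are central, the Jacobi identity shows that $K_{rs}$ commutes with every mode of $\psi^*$. In particular it commutes with $K_{rs}^\dagger$, so

$$
\|K_{rs}v\|=\|K^\dagger_{rs}v\|.
$$

The family has type $+$ in $r$, and this equality makes it soft. The Lemma, with $a=b=-T_+$, gives $K_{rs}=0$.

### 3.4 Normalization

We now have

$$
\{\psi^*_{i,r},\psi_{j,s}\}=\delta_{ij}Y_{r+s}\ \ (\text{central}),\qquad \{\psi_{i,r},\psi_{j,s}\}=0, \tag{11}
$$

and likewise for the other chirality. We keep the internal indices for later use. Computing $[J^+_m,\psi_s]$ from (11) and subtracting it from (4) gives

$$
[J^-_m,\psi_s]=-T_+R_{m+s},\qquad R_n=\psi_n-\sum_lY_l\psi_{n-l}.
$$

The last sum is finite on each vector. By (10), $T_+R_n$ is soft. Also $[J_m,R_n]=-T_+R_{n+m}$, so the Lemma gives $T_+R_n=0$.

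Thus $R_n=0$, and $J^-_m$ commutes with the $+$ fields. Likewise, $J^+_m$ commutes with the $-$ fields.

It follows that $J_0^+$ acts as $J_0$ on the $+$ fields and trivially on the $-$ fields. Hence it commutes with $J_l$. For $l>0$, equation (8) gives

$$
0=[J_l,J_0^+]=l\,\mathrm{tr}(T_+^2)\,Y_l .
$$

Since $Y_{-l}=Y_l^\dagger$, only $Y_0$ survives. The equation $R_n=0$ now says that $(1-Y_0)v$ is killed by all $\psi_s$ and $\psi_s^*$. By (D2), $Y_0=1$. We have proved the following.

**Result 1.** *Let $N=1$ and $T_\pm\ne0$. Then (D1), (D2) and (4) imply $q_\pm=-1$ and*

$$
\{\psi^{\alpha*}_r,\psi^\alpha_s\}=\delta_{r+s,0},\qquad \{\psi^\alpha_r,\psi^\alpha_s\}=0 . \tag{12}
$$

*Each chiral current commutes with the field of the opposite chirality.*

Any one of the four nilpotent charges therefore suffices, under the decoupling stated at the start of this section.

## 4 (Anti-)co-BRST symmetries: gauge and ghost brackets

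We now impose both relations (3), together with (D1), (D2), (G1) and (G2). We no longer assume that $E$ or $B$ commutes with the Dirac field.

Let $\Phi$ be one of $A_0,A_1,E,B,\psi,\psi^\dagger$. By (G1),

$$
\begin{aligned}
[Q_b,\Phi\}&=\int dx\,\big(C\,[G,\Phi]-\dot C\,[B,\Phi]\big),\\
[Q_d,\Phi\}&=\int dx\,\big(\bar C\,[\tilde G,\Phi]+\dot{\bar C}\,[E,\Phi]\big).
\end{aligned}
$$

By (G2), we may compare coefficients with (2). The coefficients of $\dot C$ and $\dot{\bar C}$ give

$$
[A_0(x),B(y)]=-i\delta(x-y),\qquad [A_1(x),E(y)]=i\delta(x-y). \tag{13}
$$

They also show that all other commutators of $B$ and $E$ with these fields vanish. In particular, the co-BRST charge supplies $[E,\psi]=0$.

The coefficients of $C$ and $\bar C$ give

$$
[G(x),A_1(y)]=[\tilde G(x),A_0(y)]=i\,\partial_x\delta(x-y),
$$

and show that the other commutators of $G,\tilde G$ with $A_\mu,E,B$ vanish. Subtracting the contributions of $\partial_xE$ and $\partial_xB$, we see that $\rho$ and $j$ commute with $A_\mu,E,B$. On the Dirac field, these coefficients give (4), so Result 1 applies.

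Finally, let $\eta$ be a ghost field. Then

$$
\begin{aligned}
\{Q_b,\eta\}&=\int dx\,\big(\{C,\eta\}G-\{\dot C,\eta\}B\big),\\
\{Q_d,\eta\}&=\int dx\,\big(\{\bar C,\eta\}\tilde G+\{\dot{\bar C},\eta\}E\big).
\end{aligned}
$$

Between ghost vectors, these are finite linear combinations of modes of $G,B$ and of $\tilde G,E$.

The modes of $G,B$ are linearly independent. Indeed, commuting a linear relation with $\psi$ and using (12) removes the coefficients of $G$. Commuting with $A_0$ then removes those of $B$. The same argument, with $A_1$, applies to $\tilde G,E$.

Comparison with (2) therefore determines every ghost anticommutator. The only non-zero ones are

$$
\{\bar C(x),\dot C(y)\}=\delta(x-y),\qquad \{C(x),\dot{\bar C}(y)\}=-\delta(x-y). \tag{14}
$$

**Result 2.** *Under (D1), (D2), (G1) and (G2), the BRST and co-BRST generator relations imply Fermi statistics and the brackets (12), (13) and (14). All other brackets containing $E$, $B$ or a ghost vanish.*

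## 5 Non-Abelian symmetries: brackets of the Dirac field

Let a compact Lie algebra $\mathfrak g$ act irreducibly and unitarily on $V=\mathbb C^N$, with $N\ge2$. Let $T$ run over its hermitian generators, and take $T_\pm=T$. In this section we use the usual normal ordering, $q_\pm=-1$.

The matter part of the BRST charge is $e\int dx\,C^a\,{:}\psi^\dagger T_a\psi{:}$. If the other fields are decoupled from $\psi$, the generator relation is (4) for every $T$. We assume these equations, (D1) and (D2), and again drop the label $+$.

**Step 1: the anticommutators depend only on $r+s$.** The Casimir operator $\sum_aT_a^2$ is a positive multiple of the identity. By (7), $X(1)$ is therefore central.

Equation (5) with $M=1$ gives $\Delta X(T)=0$. With $M=T$, it then gives $\Delta^2X(T^2)=0$. Hence $\Delta^2X(1)=0$.

The operator $X_{-s,s}(1)=\sum_i\{\psi_{i,s}^\dagger,\psi_{i,s}\}$ is thus affine in $s$. It is also non-negative for all $s$, so it equals a constant operator $k$. It follows that

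$$
|\langle u,\{\psi^*_{i,r},\psi_{j,s}\}v\rangle|\le2\,\langle u,ku\rangle^{1/2}\langle v,kv\rangle^{1/2}. \tag{15}
$$

Another consequence of (5) is

$$
(\Delta X(TM))_{rs}=[J_1,X_{rs}(M)]-[J_0,X_{r,s+1}(M)] .
$$

So $X(TM)$ is local whenever $X(M)$ is. By Burnside's theorem, the identity and the products of generators span all matrices. Every $X(M)$ is therefore local.

A bounded polynomial is constant, so (15) gives $X_{rs}(M)=Y_{r+s}(M)$. Equation (5) becomes

$$
[J_m,Y_l(M)]=Y_{l+m}([T,M]).
$$

**Step 2: the traceless part vanishes.** Appendix A shows that

$$
\sum_l\|Y_l(M)v\|^2<\infty . \tag{16}
$$

For $m\gg0$ we have $J^+_mu=J^-_{-m}u=0$. Equation (8) then yields

$$
\|J_{-m}u\|^2=\langle u,[J_m,J^+_{-m}]u\rangle=m\,\langle u,Y_0(T^2)u\rangle .
$$

Suppose that $[T,M]=\lambda M$ with $\lambda\ne0$. Since $Y_l(M)$ has type $+$, for $m\gg0$ we have

$$
\lambda\langle u,Y_l(M)v\rangle=\langle u,[J_m,Y_{l-m}(M)]v\rangle=\langle J_{-m}u,Y_{l-m}(M)v\rangle .
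$$

If the left side were non-zero, $\|Y_{l-m}(M)v\|^2$ would be at least a positive constant times $1/m$. This contradicts (16), so $Y_l(M)=0$.

As $T$ varies, such matrices $M$ span $[\mathfrak g,\mathrm{End}\,V]$. By Schur's lemma, this is the space of traceless matrices. Since $X(1)$ is central, the first relation in (11) follows.

**Step 3: the anticommutator $\{\psi,\psi\}$.** As in Sec. 3.3, the family $K^{ij}_{rs}=\{\psi_{i,r},\psi_{j,s}\}$ is soft in $r$. Choose a basis in which $T$ has diagonal entries $t_i$. The Lemma and the symmetry $K^{ij}_{rs}=K^{ji}_{sr}$ show that $K^{ij}_{rs}=0$ unless $t_i+t_j=0$.

This holds for every $T$, so each matrix element of $K_{rs}$ is an invariant tensor in $V\otimes V$. If $V$ is of complex type, there is no non-zero invariant tensor, and $K=0$.

If $V$ is pseudoreal, the invariant tensor is unique up to scale, non-degenerate and antisymmetric. For $T\neq0$ it has a non-zero entry with $t_i\neq0$. The Lemma applied to that entry shows that $K_{rs}$ depends only on $r+s$. But then $K^{ij}_{rs}$ is symmetric in $i,j$, and again $K=0$.

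In both cases (11) holds. The argument of Sec. 3.4 gives $TR_n=0$ for all $T$, hence $R_n=0$ and $Y_l=\delta_{l,0}$.

**Step 4: real representations.** If $V$ is real, choose a basis in which all $T$ are antisymmetric. For each chirality, take a Majorana field in Fock space, with

$$
\chi_{i,s}^\dagger=\chi_{i,-s},\qquad \{\chi_{i,r},\chi_{j,s}\}=\delta_{ij}\delta_{r+s,0}.
$$

Set $\psi=\chi/\sqrt2$. The current $\tfrac12{:}\chi T\chi{:}$ satisfies (4), and (D1) and (D2) hold. However, $\{\psi^*_{i,r},\psi_{j,s}\}=\tfrac12\delta_{ij}\delta_{r+s,0}$.

**Result 3.** *For an irreducible representation $V$ with $N\ge2$ and the usual normal ordering, conditions (D1), (D2) and (4) force*

$$
\{\psi^{\alpha*}_{i,r},\psi^\alpha_{j,s}\}=\delta_{ij}\delta_{r+s,0},\qquad\{\psi^\alpha_{i,r},\psi^\alpha_{j,s}\}=0
$$

*if and only if $V$ is not real.*

This includes the fundamental representation of $SU(N)$ for every $N\ge2$.

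## 6 Canonical quantization scheme: a comparison

In QED, the momenta conjugate to $A_0$ and $A_1$ are $-B$ and $E$. Equations (12)–(14) are the brackets of the canonical scheme. That scheme also sets three further kinds of bracket to zero:

1. the anticommutators between opposite chiralities;
2. the commutators of $A_\mu$ with the Dirac field;
3. the commutators $[A_\mu,A_\nu]$.

None of these is fixed by the symmetries. Starting from the canonical solution, make one of the replacements

$$
\psi^\pm\to\psi^\pm\otimes U_\pm,\qquad A_0\to A_0+\lambda\int dx\,\rho,\qquad A_0\to A_0+\lambda\,\partial_xB .
$$

Here $U_\pm$ are non-commuting unitary matrices, which generalize Klein factors, and $\lambda\neq0$.

The first replacement leaves $\rho$ and $j$ unchanged. In the other two, the added terms commute with the charges, and the charges do not contain $A_0$. All generator relations are therefore preserved. The three replacements make a bracket of the first, second and third kind non-zero, respectively. For example, the last gives

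$$
[A_0(x),A_0(y)]=2i\lambda\,\delta'(x-y).
$$

**Brackets of the first two kinds vanish if they are local.** An anticommutator between a $+$ mode $r$ and a $-$ mode $l-r$ kills a given vector for $r\gg0$. If it is a polynomial in $r$, it is zero.

For the second kind, normalize $T_+=1$ and set

$$
L=\tfrac12(J_0^+)^2+\sum_{m>0}J^+_{-m}J^+_m .
$$

The boson–fermion correspondence gives $[L,\psi^+_s]=-s\psi^+_s$ in Fock space [14]. This applies here, because a representation of (12) satisfying (D1) is a direct sum of Fock representations.

By Sec. 4, $A_\mu$ commutes with $L$. Hence $F_{ms}=[A_{\mu,m},\psi_s^+]$ satisfies $[L,F_{ms}]=-sF_{ms}$. The terms of the equation $\Delta^nF=0$ belong to distinct eigenvalues of $[L,\,\cdot\,]$, so each vanishes. The other Dirac components are treated in the same way.

**The third kind remains undetermined even with locality**, as the last replacement shows. In the free theory there is also a Lorentz-covariant example, the gauge transformation $A_\mu\to A_\mu+\lambda\,\partial_\mu(\partial\cdot A)$. On shell it preserves $E$, $B$, the field equations and all six charges of [6]. Yet it replaces $\eta_{\mu\nu}$ by $\eta_{\mu\nu}-2\lambda k_\mu k_\nu$ in $[a_\mu(k),a_\nu^\dagger(k')]$. The uniqueness asserted in [6] thus fails for this commutator.

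Two hypotheses of Result 1 cannot simply be dropped.

- *Normal ordering.* Define the current from $\tfrac12[\psi^*_r,\psi_s]$ instead, with its vacuum value subtracted. A sum of any number of mutually commuting canonical fields then satisfies (4). These are Green's parafermions [2].
- *A single flavour.* If $\Psi$ is canonical, the two fields $\psi_1=\psi_2=\Psi/\sqrt2$ satisfy (4) with $T_\pm=1$, but have non-canonical brackets.

## 7 Conclusions

The derivation in [4] exhibits the canonical Dirac brackets as one solution of the generator relations. We have shown that they are the only solution for each chirality, even among operator-valued and nonlocal brackets. The relation $\{\psi,\psi\}=0$ within each chirality, previously an input, is a consequence. The co-BRST charge supplies the brackets of the electric field and completes those of the ghosts.

For 2D QED on a circle, this settles how far the conjecture of [4] holds. The symmetries fix (12)–(14), and locality fixes the mixed brackets, but $[A_\mu,A_\nu]$ needs a further input. The uniqueness of the Dirac brackets requires no Hodge structure, and extends to exactly those irreducible non-Abelian representations that are not real.

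Our proofs use the discrete modes of the circle and the decoupling of the ghosts. We have not treated the infinite line or the gauge and ghost brackets of the non-Abelian theory. An extension to higher dimensions would need a new argument, since the Schwinger term is then no longer a finite sum.

## Appendix A

We prove (16) in the setting of Sec. 5. Write $Y^{ij}_{r+s}=\{\psi^*_{i,r},\psi_{j,s}\}$. For real $x$ and an integer $n\ge1$, put

$$
\xi_i=n^{-1/2}\sum_{h=1}^ne^{ihx}\,\psi_{i,h-1/2}.
$$

Then

$$
\{\xi_i^\dagger,\xi_j\}=\sum_{|l|<n}\Big(1-\frac{|l|}n\Big)e^{ilx}\,Y^{ij}_l . \tag{A.1}
$$

The trace $H=\sum_i\{\xi_i^\dagger,\xi_i\}$ is central and non-negative. It equals $\sum_b b^\dagger b$, where $b$ runs over all $\xi_i$ and $\xi_i^\dagger$. For any two of these operators $a,b$,

$$
\|abv\|^2\le\langle bv,Hbv\rangle\le\sum_{b'}\langle b'v,Hb'v\rangle=\|Hv\|^2 .
$$

The operators $Y_l(1)$ are central and satisfy $Y_l(1)^\dagger=Y_{-l}(1)$. Hence $\|Y_l(1)v\|=\|Y_{-l}(1)v\|$, and both vanish for large $l$. Therefore

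$$
\|Hv\|\le c(v):=\sum_l\|Y_l(1)v\|<\infty,
$$

uniformly in $n$ and $x$.

Applied to $v$, the operator (A.1) thus gives a vector of norm at most $2c(v)$. Averaging its squared norm over $x$ yields

$$
\sum_{|l|<n}\Big(1-\frac{|l|}n\Big)^2\|Y^{ij}_lv\|^2\le4c(v)^2 .
$$

Letting $n\to\infty$ proves (16).

## References

[1] E. P. Wigner, Phys. Rev. **77** (1950) 711.

[2] H. S. Green, Phys. Rev. **90** (1953) 270.

[3] R. Arnowitt and S. Deser, *Note on uniqueness of canonical commutation relations*, J. Math. Phys. **4** (1963) 615.

[4] R. Kumar, S. Gupta and R. P. Malik, *An interacting gauge field theoretic model for the Hodge theory: basic canonical brackets*, arXiv:0908.2561.

[5] R. P. Malik, *Dual BRST symmetry for QED*, arXiv:hep-th/9711056.

[6] R. Kumar, S. Gupta and R. P. Malik, *Basic brackets of a 2D model for the Hodge theory without its canonical conjugate momenta*, arXiv:1401.2590.

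[7] S. Gupta and R. Kumar, *Canonical brackets from continuous symmetries: Abelian 2-form gauge theory*, arXiv:1105.1446.

[8] D. Shukla, T. Bhanja and R. P. Malik, *Canonical brackets of a toy model for the Hodge theory without its canonical conjugate momenta*, arXiv:1412.0215.

[9] R. P. Malik, arXiv:2603.24514 and arXiv:2607.06486.

[10] J. Schwinger, Phys. Rev. Lett. **3** (1959) 296.

[11] D. C. Mattis and E. H. Lieb, J. Math. Phys. **6** (1965) 304.

[12] G. F. Dell'Antonio, Y. Frishman and D. Zwanziger, Phys. Rev. D **6** (1972) 988.

[13] A. B. Govorkov, *Generalized field quantization and statistics of elementary particles*, Theor. Math. Phys. **98** (1994) 107.

[14] V. Kac, *Vertex Algebras for Beginners*, 2nd edn, American Mathematical Society, 1998, Chapters 2 and 5.
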